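# Mazur intersection renormings of Asplund spaces: a characterization in every density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that an infinite-dimensional Asplund space $X$ has an equivalent norm with the Mazur intersection property if and only if it contains a set of cardinality $\operatorname{dens}X$ no point of which lies in the closed convex hull of the others. In particular, such a norm exists if $X$ has a fundamental biorthogonal system, a locally uniformly rotund norm, or strong limit density. We also prove that Martin's axiom $\mathrm{MA}_{\omega_1}$ gives such a norm on every Asplund space of density $\omega_1$. This replaces Martin's Maximum in a theorem of Bačák and Hájek.

## 1. Introduction

All Banach spaces are real. A norm has the *Mazur intersection property* (MIP) if every bounded closed convex set is an intersection of closed balls. A space is *MIP renormable* if it has an equivalent norm with this property. It is *Asplund* if each of its separable subspaces has a separable dual.

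### Previous results

Jiménez Sevilla and Moreno [JM] proved that $X$ is MIP renormable if there is a biorthogonal system in $X\times X^*$ whose functionals span a norm-dense subspace of $X^*$. They also showed that Kunen's Asplund space, constructed under CH, is not MIP renormable. A space of Kunen's type exists already if the bounding number $\mathfrak b$ equals $\omega_1$ [T1, Chapter 2].

The main theorem of Bačák and Hájek [BH] states that, under Martin's Maximum (MM), every Asplund space of density $\omega_1$ is MIP renormable. It relies on Todorcevic's theorem on biorthogonal systems [T2].

More recently, Brech and Todorcevic proved that the P-ideal dichotomy (PID) together with $\mathfrak b>\omega_1$ gives an uncountable biorthogonal system in every nonseparable Asplund space; see [B]. Such a system need not satisfy the criterion of [JM].

### New results

A set $P\subset X$ is *convexly independent* if $p\notin\overline{\operatorname{conv}}(P\setminus\{p\})$ for every $p\in P$. Bounded sets of this kind of size $\omega_1$ are the $\omega_1$-polyhedra of [GJMMP]. The vectors of any biorthogonal system form a convexly independent set.

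**Theorem A (ZFC).** *An infinite-dimensional Asplund space $X$ is MIP renormable if and only if it contains a convexly independent set of cardinality $\operatorname{dens}X$.*

Necessity is essentially the obstruction used in [JM]. The new part is sufficiency: this is the only obstruction, in every density. Theorem 7 extends sufficiency to spaces that merely contain a suitable Asplund subspace.

**Corollary B (ZFC).** *An Asplund space $X$ is MIP renormable in each of the following cases.*

1. *$X$ has a biorthogonal system of cardinality $\operatorname{dens}X$, for instance a fundamental one.*
2. *$X$ has an equivalent locally uniformly rotund norm, or has the Radon–Nikodým property.*
3. *Some subspace or quotient of $X$ of the same density is MIP renormable.*
4. *$\operatorname{dens}X$ is a strong limit cardinal.*

**Theorem C.** *Every Asplund space of density $\omega_1$ is MIP renormable under either of the following hypotheses.*

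1. *$\mathrm{MA}_{\omega_1}$, or just its consequence that every ccc partial order has Knaster's property.*
2. *PID together with $\mathfrak b>\omega_1$.*

*Moreover, under PID the conclusion is equivalent to $\mathfrak b>\omega_1$.*

Both hypotheses follow from MM. Unlike MM, the axiom $\mathrm{MA}_{\omega_1}$ is equiconsistent with ZFC and allows an arbitrarily large continuum. Part 1 requires a new combinatorial argument in addition to Theorem A. Part 2 follows from Theorem A and the Brech–Todorcevic theorem, but we include a proof of the weaker fact that we need.

**Remark.** We use neither the theorem nor the method of [BH]. The argument in the arXiv version of [BH] passes through an uncountable family $(y_\gamma)_{\gamma\in\Gamma}$ of unit vectors with $(h(y_\gamma))_\gamma\in c_0(\Gamma)$ for all $h\in X^*$. No such family exists if countably many functionals separate the points of $X$, because some $y_\gamma$ would be annihilated by all of them. This happens for the Asplund space $C(K)$ of density $\omega_1$, where $K$ is the separable scattered compactum of an almost disjoint family of size $\omega_1$. So that argument does not cover all the spaces in its statement. Theorem C confirms the statement itself.

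## 2. Preliminaries

We write $B^*$ for the closed dual unit ball. We use the following standard facts about an infinite-dimensional Asplund space $X$; see [DGZ, Chapter I] and [F].

* **(F1)** $\operatorname{dens}X^*=\operatorname{dens}X$.
* **(F2)** Every nonempty bounded subset of $X^*$ has nonempty relatively $w^*$-open subsets of arbitrarily small diameter.
* **(F3)** The norm-closed and $w^*$-closed convex hulls of a $w^*$-compact set coincide. This follows from the Krein–Milman property of $X^*$ and Milman's theorem.
* **(F4)** $B^*$ is $w^*$-sequentially compact.

The following lemma is the construction of Fabian and Godefroy [FG].

**Lemma 1.** *Let $X$ be Asplund. To each countable $A\subset X\cup X^*$ one can assign countable $\mathbb Q$-linear subspaces $V(A)\subset X$ and $W(A)\subset X^*$, increasing with $A$, such that:*

1. *$A\subset V(A)\cup W(A)$;*
2. *$V(A)$ and $W(A)$ are the unions of the sets $V(F)$ and $W(F)$, respectively, over finite $F\subset A$;*
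3. *restriction maps the norm closure $\overline{W(A)}$ isometrically onto the dual of $\overline{V(A)}$.*

*Proof.* The Jayne–Rogers theorem [JR] gives norm-to-norm continuous maps $J_n:X\to X^*$ such that $J(x)=\lim_nJ_n(x)$ exists in norm, $\|J(x)\|\le1$, and $J(x)(x)=\|x\|$. For each $h\in X^*$ fix a countable $N(h)\subset B_X$ with $\sup_{N(h)}h=\|h\|$.

Let $(V,W)$ be the smallest pair of $\mathbb Q$-linear subspaces satisfying (1), with $J_n(V)\subset W$ for all $n$ and $N(h)\subset V$ for all $h\in W$. Countability, monotonicity and (2) are clear.

Put $E=\overline V$. Restriction to $E$ is isometric on $\overline W$. Its range is a closed separable subspace of $E^*$ containing $\{J(x)|_E:x\in E\}$. Godefroy's theorem [G] says that a norm-separable subset of $B_{E^*}$ on which every $x\in E$ attains its norm has norm-closed convex hull $B_{E^*}$. This gives (3). ∎

From now on, *independent* means convexly independent for subsets of $X$. A set $D\subset X^*$ is called *independent* if no point of $D$ lies in the $w^*$-closed convex hull of the others. By the separation theorem, independence of $P\subset X$ or $D\subset X^*$ means that there are $f_p\in B^*$ or $x_d\in B_X$, and positive numbers $\gamma_p$ or $\gamma_d$, with

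$$f_p(p-q)\ge\gamma_p\quad(q\in P\setminus\{p\}),\qquad (d-e)(x_d)\ge\gamma_d\quad(e\in D\setminus\{d\}).$$

An independent set is *uniform*, with *margin* $\gamma>0$, if it is bounded and the same number $\gamma$ works for all its points. A *$\sigma$-independent* set is a countable union of independent sets. Every $\sigma$-independent set has a countable partition into uniform ones.

**Lemma 2.** *Let $X$ be infinite-dimensional and let $\kappa$ be an infinite cardinal. If $X^*$ contains a $\sigma$-independent set of size $\kappa$, then $X$ contains an independent set of size $\kappa$.*

*Proof.* We first find a $\sigma$-independent set of size $\kappa$ in $X$. This is trivial if $\kappa=\omega$. Otherwise, partition the given set into countably many uniform pieces. Refine the partition so that, on a piece with margin $\gamma$, the number $d(x_d)$ varies by at most $\gamma/2$. For distinct $d,e$ in such a piece,

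$$d(x_d-x_e)=\bigl(d(x_d)-e(x_e)\bigr)+(e-d)(x_e)\ge\gamma/2.$$

Thus $d\mapsto x_d$ maps each piece injectively onto an independent set. The union $P$ of these images has size $\kappa$.

Write $X=X_0\oplus F$ with $\dim F=2$, and let $\Pi$ be the projection onto $X_0$. Partition $P$ into uniform sets $P_m$, with margins $\gamma_m$, such that $(I-\Pi)P_m$ has diameter at most $\gamma_m/2$. Then $f_p(\Pi p-\Pi q)\ge\gamma_m/2$ for distinct $p,q\in P_m$.

Choose $\varepsilon_m>0$ with $\varepsilon_m\Pi P_m\subset B_X$. The points $u_m=(m,m^2)$ of $F\cong\mathbb R^2$ form an independent set, witnessed by some $\varphi_m\in F^*$. The set

$$\bigcup_m\,(u_m+\varepsilon_m\Pi P_m)$$

has size $\kappa$. It is independent, since for large $t$ the functional $f_p\circ\Pi+t\,\varphi_m\circ(I-\Pi)$ strictly separates $u_m+\varepsilon_m\Pi p$ from the set of remaining points. ∎

## 3. A renorming criterion

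**Proposition 3.** *A nonzero Banach space $X$ is MIP renormable if and only if $X^*$ has a norm-dense $\sigma$-independent subset.*

*Proof.* Suppose that the norm has the MIP. By [GGS], the $w^*$-denting points of $B^*$ are norm dense in the dual sphere. These are the points that lie in $w^*$-open slices of $B^*$ of arbitrarily small diameter. A maximal $1/n$-separated set $D_n$ of such points is independent. The union of the sets $qD_n$, over $n\ge1$ and rational $q>0$, is dense in $X^*$.

Conversely, let $D$ be dense and $\sigma$-independent. We construct a ball that has flat pieces almost on its boundary, in a dense set of directions.

*Step 1: normalization.* Fix a unit vector $v\in X$ and put

$$E=\{d/d(v):d\in D,\ d(v)>0\}.$$

The nonzero multiples of elements of $E$ are dense in $X^*$.

The set $E$ is $\sigma$-independent. Indeed, take a uniform piece of $\{d\in D:d(v)>0\}$ with margin $\gamma$ and norm bound $R$. Split it into countably many parts, on each of which $t_d=1/d(v)$ lies in an interval $[t,\,t+t\gamma/(2R)]$ with $t>0$. For distinct $d,e$ in one part,

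$$(t_dd-t_ee)(x_d)=t_d(d-e)(x_d)+(t_d-t_e)e(x_d)\ge t\gamma/2.$$

*Step 2: the ball.* Write $E=\bigcup_nE_n$, where $E_n$ is uniform with margin $\gamma_n\le1$, norm bound $R_n\ge1$, and witnesses $x_e$. Put $t_n=1/(2R_n)$ and

$$K_n=\{x\in3B_X:|e(x)|\le1\text{ for all }e\in E_n\}.$$

For $e\in E_n$ let $z_e=v+t_n(x_e-e(x_e)v)$. Then $\|z_e\|\le2$ and $e(z_e)=1$. For every other $e'\in E_n$,

$$e'(z_e)=1-t_n(e-e')(x_e)\in[0,\,1-t_n\gamma_n].$$

Hence $z_e$ maximizes $e$ on $K_n$, and $z_e+y\in K_n$ whenever $y\in\ker e$ and $\|y\|\le t_n\gamma_n/R_n$.

The set

$$B=\overline{B_X+\textstyle\sum_n2^{-n}K_n}$$

is the unit ball of an equivalent norm. For $e\in E_n$, choose $z_e$ in $K_n$ and choose almost maximizers of $e$ in the other summands. This shows that $e$ has the following property.

> $(*)$ There is $\rho>0$ such that, for every $\varepsilon>0$, some $w\in B$ satisfies $e(w)>\sup_Be-\varepsilon$ and $w+(\ker e\cap\rho B_X)\subset B$.

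Since $B$ is symmetric, nonzero multiples of $e$ also satisfy $(*)$. So $(*)$ holds on a dense subset of $X^*$.

*Step 3: the MIP.* Let $C$ be nonempty, bounded, closed and convex, with $0\notin C$. By translation invariance, it suffices to find a ball of the new norm that contains $C$ and misses $0$.

By separation and density, there are $a>0$ and a functional $e$ satisfying $(*)$ such that $\sup_Be=1$ and $\sup_Ce\le-a$. If $w\in B$ and $e(w)\ge1/2$, then each $c\in C$ can be written as

$$c=sw+y,\qquad s=e(c)/e(w)\le-a,\qquad y\in\ker e.$$

Here $|s|,\|y\|\le M$ for a constant $M$ independent of $c$ and $w$.

Put $R=M+M/\rho$, and take $w$ as in $(*)$ with $e(w)>\max\{1/2,\,R/(R+a)\}$. For $c=sw+y\in C$, the number $\lambda=R+a+s$ lies in $[M/\rho,R]$. Therefore

$$c+(R+a)w=\lambda(w+y/\lambda)\in\lambda B\subset RB.$$

So the ball $-(R+a)w+RB$ contains $C$. It misses $0$ because $(R+a)e(w)>R$. ∎

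## 4. Proof of Theorem A

The idea is to describe a generic functional $h$ by a sequence of points of a given independent set. Each point records where $h-g$ attains its maximum, for a functional $g$ determined by the preceding points. Every finite part of this record can be detected by half-spaces, and the Asplund property ensures that finite parts suffice to approximate $h$.

Let $H\subset X^*$ and let $I$ be a set. Call a map $\pi:H\to I$ *visible* if $H$ is a countable union of pieces $H'$, each of which admits $\gamma>0$ and vectors $(x_i)_{i\in I}$ in $B_X$ with

$$(h-k)(x_{\pi(h)})\ge\gamma\qquad\text{whenever }h,k\in H',\ \pi(h)\ne\pi(k).\tag{1}$$

This is a variant of the $\sigma$-slicely constant maps of [MOTV]. Constant maps are visible. Visibility is preserved by restricting or translating the domain. By (1), any subset of a piece on which $\pi$ is injective is independent.

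**Lemma 4.** *Suppose that $\pi:H\to I$ is visible and that $\rho:H\to J$ is visible on each fibre of $\pi$. Then $(\pi,\rho)$ is visible.*

*Proof.* Let $H_n,\gamma_n,x_{n,i}$ witness the visibility of $\pi$. Let $H_{i,m},\gamma_{i,m},y_{i,m,j}$ witness that of $\rho$ on $\pi^{-1}(i)$. The countably many sets

$$\{h\in H_n:\ \|h\|\le l,\ \ h\in H_{\pi(h),m},\ \ \gamma_{\pi(h),m}\ge1/l\},$$

indexed by $n$, $m$ and integers $l\ge1$, cover $H$. Fix one of them and put $t=\gamma_n/(4l)$. Split it into countably many pieces on which $h(x_{n,\pi(h)})$ varies by at most $t/(2l)$. Set $z_{i,j}=x_{n,i}+t\,y_{i,m,j}$.

Let $h,k$ lie in one piece, with $(\pi(h),\rho(h))=(i,j)$. If $\pi(k)\ne i$, then

$$(h-k)(z_{i,j})\ge\gamma_n-2lt=\gamma_n/2.$$

If $\pi(k)=i$ and $\rho(k)\ne j$, then

$$(h-k)(z_{i,j})\ge-t/(2l)+t/l=t/(2l).$$

So the vectors $z_{i,j}/(1+t)$ witness (1) on this piece. ∎

For a nonempty uniform independent set $P\subset X$, let $O(P)$ be the set of $u\in X^*$ such that $u(p)>\sup_{P\setminus\{p\}}u$ for some $p\in P$. Denote this unique $p$ by $a_P(u)$.

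**Lemma 5.** *The set $O(P)$ is norm open and dense, and $a_P$ is locally constant and visible.*

*Proof.* Openness and local constancy follow from the boundedness of $P$.

Let $\gamma$ be a margin for $P$. Given $u\in X^*$ and $\delta>0$, choose $p\in P$ with $u(p)>\sup_Pu-\delta\gamma/2$. Then $(u+\delta f_p)(p-q)\ge\delta\gamma/2$ for all $q\in P\setminus\{p\}$. This proves density.

Split $O(P)$ into countably many pieces, each admitting $\beta>0$ with two properties: $\sup_Pu$ varies by at most $\beta/2$ on the piece, and $u(a_P(u)-q)\ge\beta$ for all $u$ in the piece and all $q\in P\setminus\{a_P(u)\}$. If $u,u'$ lie in one piece and $p=a_P(u)\ne a_P(u')$, then

$$u(p)=\sup_Pu\ge\sup_Pu'-\beta/2\ge u'(p)+\beta/2.$$

Scaling $P$ into $B_X$ gives (1). ∎

**Proposition 6.** *Let the Asplund space $Y$ be the closed linear span of a nonempty $\sigma$-independent set $P$. Then $Y^*$ has a norm-dense $\sigma$-independent subset.*

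*Proof.* We may assume that $P=-P$. Write $P=\bigcup_{m<\omega}P_m$ with each $P_m$ nonempty, independent and uniform. Apply Lemma 1 to $Y$. For each finite sequence $s$ in $P$, including the empty one, fix an enumeration

$$W(\operatorname{range}s)=\{g_{s,j}:j<\omega\}.$$

Fix also a sequence $(l_n,m_n,j_n)_{n<\omega}$ that lists every triple of nonnegative integers and satisfies $l_n\le n$.

*Step 1: the records.* We define dense open sets $O_n\subset Y^*$ and locally constant visible maps $\pi_n:O_n\to P^n$. Start with $O_0=Y^*$ and the constant map $\pi_0$.

Suppose that $\pi_n$ is defined. Each fibre $U_s=\pi_n^{-1}(s)$ is open. For this fibre put $g=g_{s|l_n,\,j_n}$, where $s|l_n$ consists of the first $l_n$ terms of $s$. On the dense open subset $U_s\cap(g+O(P_{m_n}))$ of $U_s$, define

$$\pi_{n+1}(h)=\bigl(s,\ a_{P_{m_n}}(h-g)\bigr).$$

Let $O_{n+1}$ be the union of these subsets over all $s$. It is dense and open. By Lemmas 4 and 5, $\pi_{n+1}$ is locally constant and visible.

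By Baire's theorem, $G=\bigcap_nO_n$ is dense in $Y^*$.

*Step 2: recovering a functional from its record.* Fix $h\in G$, and let $A$ be the set of all terms of the sequences $\pi_n(h)$. By Lemma 1(2),

$$W(A)=\{g_{\pi_l(h),j}:l,j<\omega\}.$$

Every triple $(l,m,j)$ occurs in the construction. Hence, for every $g\in W(A)$ and every $m$, the functional $h-g$ attains its supremum over $P_m$ at a point of $A\cap P_m$.

By Lemma 1(3), some $\bar g\in\overline{W(A)}$ agrees with $h$ on $V(A)$, and so on $A$. For $g\in W(A)$ it follows that

$$\sup_{P_m}(h-g)=\sup_{A\cap P_m}(\bar g-g)\le\|\bar g-g\|\,\sup_{p\in P_m}\|p\|.$$

Letting $g\to\bar g$ gives $h-\bar g\le0$ on every $P_m$. Since $P$ is symmetric and linearly dense, $h=\bar g$. Thus

$$h\in\overline{\{g_{\pi_n(h),j}:n,j<\omega\}}.\tag{2}$$

*Step 3: the dense set.* For $n,j,r<\omega$ let

$$G_{n,j,r}=\{h\in G:\|h-g_{\pi_n(h),j}\|<2^{-r}\}.$$

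For each of the countably many pieces $H'$ witnessing the visibility of $\pi_n$, select one point from every nonempty fibre of $\pi_n$ on $H'\cap G_{n,j,r}$. Each such selection is independent. So the union $D$ of all the selections is $\sigma$-independent.

Given $h\in G$ and $r$, formula (2) puts $h$ in some $H'\cap G_{n,j,r}$. The point selected from its fibre is within $2^{1-r}$ of $h$. Hence $D$ is dense. ∎

**Theorem 7.** *Let $X$ be any Banach space. If some Asplund subspace of $X$ contains a $\sigma$-independent set $P$ of cardinality $\kappa=\operatorname{dens}X^*$, then $X$ is MIP renormable.*

*Proof.* Countable sets are $\sigma$-independent, so by Proposition 3 we may assume that $\kappa>\omega$. Let $Y=\overline{\operatorname{span}}\,P$. A uniform independent set is uniformly separated in norm, so $\operatorname{dens}Y^*\ge\operatorname{dens}Y\ge\kappa$. Let $D\subset Y^*$ be given by Proposition 6. Every nonempty open subset of $Y^*$ has density at least $\kappa$, and therefore contains at least $\kappa$ points of $D$.

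Let $(U_\xi)_{\xi<\kappa}$ be a base of nonempty norm-open sets of $X^*$. The restriction map $X^*\to Y^*$ is open. We can therefore choose recursively $h_\xi\in U_\xi$ so that the restrictions $h_\xi|_Y$ are distinct points of $D$.

The set $\{h_\xi:\xi<\kappa\}$ is dense. It is $\sigma$-independent, witnessed by the same vectors of $Y$ as $D$. Apply Proposition 3. ∎

**Proof of Theorem A.** Sufficiency follows from Theorem 7 and (F1). Necessity follows from Proposition 3 and Lemma 2. ∎

**Proof of Corollary B.** If $X$ is separable, then so is $X^*$, and Proposition 3 applies. Assume that $\kappa=\operatorname{dens}X>\omega$.

(1) The vectors of a biorthogonal system form an independent set.

(2) In both cases, some equivalent unit ball is the closed convex hull of its denting points. A maximal $1/n$-separated set of denting points is independent. The union of these sets over $n$ is linearly dense, so it has size at least $\kappa$. Apply Theorem 7.

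(3) The subspace or quotient contains an independent set of size $\kappa$, by Proposition 3 and Lemma 2. In the case of a quotient, choosing one preimage of each point gives an independent set in $X$.

(4) We use the standard recursion; compare [K, Section 2]. Suppose that a biorthogonal system $(x_\beta,f_\beta)_{\beta<\alpha}$ has been chosen, with $\alpha<\kappa$. Put $N=\bigcap_{\beta<\alpha}\ker f_\beta$. Then $|X/N|\le2^{|\alpha|+\aleph_0}<\kappa$, so $N$ has density $\kappa$. Choose $x_\alpha\in N$ outside $\overline{\operatorname{span}}\{x_\beta:\beta<\alpha\}$, and choose $f_\alpha$ by the Hahn–Banach theorem. This yields a system of size $\kappa$, and (1) applies. ∎

## 5. Density $\omega_1$

Throughout this section, $X$ is an Asplund space of density $\omega_1$. Choose an increasing chain $(A_\delta)_{\delta<\omega_1}$ of countable subsets of $X\cup X^*$, continuous at limit ordinals, whose union contains dense subsets of both $X$ and $X^*$. Put

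$$X_\delta=\overline{V(A_\delta)},\qquad Z_\delta=\overline{W(A_\delta)}.$$

Then $X=\bigcup_\delta X_\delta$ and $X^*=\bigcup_\delta Z_\delta$. By Lemma 1, $X^*=Z_\delta\oplus X_\delta^\perp$, and the corresponding projection $Q_\delta$ onto $X_\delta^\perp$ has norm at most $2$.

For the rest of the section, topological terms in $X^*$ and its finite powers refer to the $w^*$-topology. A subset of $(X^*)^n$ is *large* if it meets $(X_\delta^\perp)^n$ for every $\delta<\omega_1$. It is *$\omega$-bounded* if the closure of each of its countable subsets is compact and contained in it. Intersections with closed sets and coordinate projections preserve $\omega$-boundedness.

### 5.1. Martin's axiom

A partial order has *Knaster's property* if every uncountable subset has an uncountable pairwise compatible subset. Under $\mathrm{MA}_{\omega_1}$, every ccc partial order has this property.

**Proposition 8.** *If every ccc partial order has Knaster's property, then $X^*$ contains an uncountable independent set.*

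The partial order in Step 4 is modelled on the arguments of Kunen and Szentmiklóssy about S-spaces. Steps 1–3 adapt the method to convex independence.

*Proof.* Suppose that $X^*$ has no uncountable independent set.

*Step 1: a measure of nonseparability.* For bounded $C\subset X^*$, let $\nu(C)$ be the infimum of those $s\ge0$ for which

$$\{\delta:\|Q_\delta h\|\le s\text{ for all }h\in C\}$$

contains a closed unbounded subset of $\omega_1$. Clearly $\nu(C\cup C')=\max\{\nu(C),\nu(C')\}$, and $\nu(B^*)\ge1$. Each $g\in X^*$ satisfies $Q_\delta g=0$ for all large $\delta$, so

$$\nu(C+g+\eta B^*)\le\nu(C)+2\eta\qquad(\eta>0).\tag{3}$$

By (F3),

$$\nu\bigl(\overline{\operatorname{conv}}^{\,w^*}(C\cup\{0\})\bigr)=\nu(C)\qquad\text{for compact }C.\tag{4}$$

Let $\Lambda$ be the set of $k\in B^*$ such that $\inf_U\nu(U\cap B^*)>1/2$, where $U$ ranges over the neighbourhoods of $k$. Taking finite subcovers shows that

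$$\nu(C)\le1/2\qquad\text{for compact }C\subset B^*\setminus\Lambda.\tag{5}$$

In particular, $\Lambda\ne\emptyset$. By (F2), some point of $\Lambda$ has a compact neighbourhood $K$ in $B^*$ such that $K\cap\Lambda$ has norm diameter less than $1/4$. Then $\nu(K)>1/2$. Fix $\eta\in(0,1/8)$ with $\nu(K)>1/2+5\eta$, and put $s=1/2+3\eta$.

*Step 2: a long sequence.* There are a stationary set $S$ of limit ordinals and points $k_\delta\in K$, $\delta\in S$, such that

$$h_\delta=Q_\delta k_\delta\quad\text{satisfies}\quad\|h_\delta\|>s+2\eta.$$

The functional $k_\delta-h_\delta\in Z_\delta$ is within $\eta$ of an element of $W(A_\gamma)$ for some $\gamma<\delta$. These sets are countable. By the pressing down lemma, we may shrink $S$ to a stationary set and find one $g\in X^*$ with

$$\|k_\delta-h_\delta-g\|\le\eta\qquad(\delta\in S).$$

Thus every $h_\delta$ lies in the compact set $L=K-g+\eta B^*$.

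By compactness, there is $k\in K$ each of whose neighbourhoods contains $k_\delta$ for stationarily many $\delta$. Then $k\in\Lambda$. For each $x\in B_X$ we have $h_\delta(x)=0$ for large $\delta$, and hence $|(k_\delta-g)(x)|\le\eta$. Therefore $\|k-g\|\le\eta$, and

$$K\cap\Lambda\subset g+(1/4+\eta)B^*.$$

We claim that

$$\nu(C)<s\qquad\text{for compact }C\subset L\setminus sB^*.\tag{6}$$

Indeed, let $C'=K\cap(g+C+\eta B^*)$. This set is compact. Its points have distance greater than $s-\eta>1/4+\eta$ from $g$, so it misses $\Lambda$. Also $C\subset C'-g+\eta B^*$. Now (3) and (5) give $\nu(C)\le1/2+2\eta<s$.

*Step 3: every large $\omega$-bounded set $T\subset L^n$ meets $(sB^*)^n$.*

First let $n=1$, and suppose that $T$ misses $sB^*$. We choose $t_\xi\in T$ and $y_\xi\in X$ recursively for $\xi<\omega_1$. At stage $\xi$, the closure $C$ of $\{t_\zeta:\zeta<\xi\}$ is a compact subset of $T$. By (4) and (6), the set

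$$M=\overline{\operatorname{conv}}^{\,w^*}(C\cup\{0\})$$

satisfies $\nu(M)<s$. Choose $\delta$ such that $\|Q_\delta h\|\le s$ for all $h\in M$, and $y_\zeta\in X_\delta$ for all $\zeta<\xi$. Take $t_\xi\in T\cap X_\delta^\perp$. Since $\|Q_\delta t_\xi\|=\|t_\xi\|>s$, we have $t_\xi\notin M$. Choose $y_\xi$ with

$$t_\xi(y_\xi)>\sup_{h\in M}h(y_\xi)\ge0.$$

All earlier $t_\zeta$ lie in $M$, and all later ones vanish at $y_\xi$. So the $t_\xi$ form an uncountable independent set, a contradiction.

For general $n$, put

$$T_a=\{(h^1,\dots,h^n)\in T:\|h^b\|\le s\text{ for all }b\le a\},\qquad 0\le a\le n.$$

Suppose that $T_{a-1}$ is large, and fix $\delta$. The set $T_{a-1}\cap(X_\delta^\perp)^n$ is large and $\omega$-bounded. By the case $n=1$, its $a$-th projection meets $sB^*$. Hence $T_a$ meets $(X_\delta^\perp)^n$. By induction $T_n$ is large, and in particular nonempty.

*Step 4: a ccc partial order.* Choose $x_\delta\in B_X$ with $h_\delta(x_\delta)>s+2\eta$. Pass to an uncountable $S_0\subset S$ such that $x_\gamma\in X_\delta$ whenever $\gamma<\delta$ are in $S_0$. For such pairs, $h_\delta(x_\gamma)=0$.

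Let $\mathbb P$ consist of the finite sets $F\subset S_0$ such that

$$h_\gamma(x_\delta)\le s+\eta\qquad\text{for all }\gamma<\delta\text{ in }F,$$

ordered by reverse inclusion.

Suppose that $\mathbb P$ has an uncountable antichain. Apply the $\Delta$-system lemma, remove the root, and thin out. We obtain sets $F_i$, $i<\omega_1$, of a common size $n\ge1$, such that for $i<j$ we have $\max F_i<\min F_j$ and

$$h_\gamma(x_\delta)>s+\eta\quad\text{for some }\gamma\in F_i,\ \delta\in F_j.$$

Let $H_i=(h_\gamma)_{\gamma\in F_i}\in L^n$, with the indices in increasing order. The set

$$T=\bigcup_{j<\omega_1}\overline{\{H_i:i<j\}}$$

is large and $\omega$-bounded. Every $(h^1,\dots,h^n)\in\overline{\{H_i:i<j\}}$ satisfies the closed condition

$$\max\{h^a(x_\delta):a\le n,\ \delta\in F_j\}\ge s+\eta.$$

So $T$ misses $(sB^*)^n$, contrary to Step 3. Hence $\mathbb P$ is ccc.

Knaster's property, applied to the singletons, gives an uncountable $S_1\subset S_0$ such that

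$$h_\gamma(x_\delta)\le s+\eta<h_\delta(x_\delta)\qquad\text{for all distinct }\gamma,\delta\in S_1.$$

Thus $\{h_\delta:\delta\in S_1\}$ is uncountable and independent, a contradiction. ∎

### 5.2. The P-ideal dichotomy

Let $\mathcal I$ be an ideal of countable subsets of a set $S$, containing all finite subsets. It is a *P-ideal* if, for any countably many of its members, some member contains each of them modulo a finite set. PID asserts that every such P-ideal satisfies one of the following alternatives.

* There is an uncountable subset of $S$ all of whose countable subsets belong to $\mathcal I$.
* $S$ is a countable union of sets that have no infinite subset in $\mathcal I$.

The next result is a weak form of the Brech–Todorcevic theorem. The last part of the proof adapts Chaber's argument that a countably compact space with a $G_\delta$ diagonal is compact.

**Proposition 9.** *Under PID and $\mathfrak b>\omega_1$, the space $X^*$ contains an uncountable independent set.*

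*Proof.* Put $S=B^*\setminus\{0\}$. Let $\mathcal I$ consist of the countable sets $A\subset S$ such that $\{h\in A:|h(x)|>\varepsilon\}$ is finite for all $x\in X$ and $\varepsilon>0$. It suffices to test $\omega_1$ pairs $(x,\varepsilon)$.

This is a P-ideal. Indeed, given a sequence of members of $\mathcal I$, enumerate each of them. Each test pair gives a function in $\omega^\omega$ that bounds, at $n$, the indices of the exceptional elements of the $n$-th set. Since $\mathfrak b>\omega_1$, one function $\varphi$ eventually dominates all these functions. Delete the elements of index at most $\varphi(n)$ from the $n$-th set. The union of what remains belongs to $\mathcal I$.

Suppose that the first alternative holds, with an uncountable set $A$. We may assume that there are $\varepsilon>0$ and $x_h\in B_X$ with $h(x_h)>2\varepsilon$ for all $h\in A$. Each set $\{k\in A\setminus\{h\}:|k(x_h)|>\varepsilon\}$ is finite. The free set theorem gives an uncountable $A'\subset A$ such that $|k(x_h)|\le\varepsilon$ for distinct $h,k\in A'$. This set is independent.

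It remains to exclude the second alternative. It would give $S=\bigcup_mS_m$, where no sequence in $S_m$ converges to $0$. Replace each $S_m$ by the set of limits of its convergent sequences. The new sets still omit $0$.

They are also sequentially closed. Suppose that $g_{n,k}\to g_n$ as $k\to\infty$, with $g_{n,k}$ in the original set, and that $g_n\to g$. For each $x$ in a dense set of size $\omega_1$, choose $\varphi_x\in\omega^\omega$ with $|(g_{n,k}-g_n)(x)|<2^{-n}$ for $k\ge\varphi_x(n)$. If $\varphi$ eventually dominates all the $\varphi_x$, then $g_{n,\varphi(n)}\to g$.

If a countable union is large, then so is one of its terms. By (F4), a decreasing sequence of large sequentially closed subsets of $B^*$ has large intersection. We use these facts to construct decreasing, large, sequentially closed sets $F_\alpha$, $\alpha<\omega_1$.

Let $F_0$ be a large set of the form $S_m\cap\frac12B^*$. At limit stages take intersections. Given $F_\alpha$, pick $g_\alpha\in F_\alpha$. Since $g_\alpha\ne0$, the set

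$$F_\alpha\setminus\{g_\alpha\}=\bigcup_m\bigl(F_\alpha\cap(g_\alpha+S_m)\bigr)$$

is large. Let $F_{\alpha+1}$ be a large term of this union, with index $m(\alpha)$.

Choose $\alpha_0<\alpha_1<\cdots$ with a common index $m$. By (F4), we may assume that $(g_{\alpha_n})$ converges. Then the differences $g_{\alpha_{n+1}}-g_{\alpha_n}$ lie in $S_m$ and converge to $0$, a contradiction. ∎

### 5.3. Proof of Theorem C

Under either hypothesis, Propositions 8 and 9 give an independent subset of $X^*$ of size $\omega_1$. By Lemma 2 and Theorem A, $X$ is MIP renormable.

For the final assertion, suppose that $\mathfrak b=\omega_1$. Todorcevic [T1, Chapter 2] constructs a nonmetrizable scattered compact space $K$ all of whose finite powers are hereditarily separable. Then $C(K)$ is a nonseparable Asplund space whose dual ball is $w^*$-hereditarily separable [K, Section 4].

Let $Y\subset C(K)$ be a subspace of density $\omega_1$. Its dual ball is a continuous image of that of $C(K)$, so it is hereditarily separable too. Independent sets are $w^*$-discrete, so every $\sigma$-independent subset of $Y^*$ is countable. By Proposition 3, the Asplund space $Y$ is not MIP renormable. ∎

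We do not decide whether it is consistent that all Asplund spaces, of all densities, are MIP renormable. By Theorem A, this is exactly the question of whether, consistently, every infinite-dimensional Asplund space contains a convexly independent set as large as its density.
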